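\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\U}{\mathbf u}
\newcommand{\x}{\mathbf x}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{Hasselmann's Paradigm for Stochastic Climate Modelling Derived from Deterministic Chaos in a Coupled Atmosphere--Ocean Model}
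\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to Hasselmann's paradigm, the chaotic weather of a deterministic climate model acts on the slow ocean as a white noise. We prove this for the deterministic atmosphere--ocean model of Crisan, Holm and Korn, with neither noise nor external forcing added to its equations. First, we show that the atmosphere, driven only by a suitable sea surface temperature, can imitate any finite-dimensional flow. In particular, it has a uniformly hyperbolic strange attractor for an open set of sea surface temperatures. Second, we take the limit of a fast atmosphere in the two-way coupled system. The initial wind is uncertain in one real parameter, with an arbitrary density. The ocean converges to a deterministic solution driven by the expected wind, and its rescaled anomaly converges in law to the solution of a linear stochastic PDE with non-vanishing white noise. The parameter regime is specially constructed and is not that of the Earth.
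\end{abstract}

\tableofcontents

\section{Introduction}

The equations of the atmosphere and the ocean contain no noise, yet the slow variability of the climate is routinely described by stochastic equations. Whether the second description follows from the first cannot at present be decided for a comprehensive climate model. The purpose of this paper is to decide it for an \emph{idealized} one.

The link between the two descriptions was proposed by Hasselmann \cite{Ha}; see \cite{Ar,LC} for later accounts. His paradigm consists of three assertions. When the slow variables are held fixed, the weather is chaotic and has well-defined statistics. To leading order, the ocean responds only to the expected weather. To the next order, the weather acts as a white noise, which the ocean integrates into an anomaly governed by a Langevin equation.

Crisan, Holm and Korn \cite{CHK} formulated a deterministic coupled model of Gill--Matsuno type and built the paradigm into it by two modelling decisions. They inserted stochastic Lie transport into the atmosphere, and they passed the expectation of the wind to the ocean. They proved local existence results, and simulations are reported in \cite{SK}. The question of whether their deterministic model produces stochastic behaviour on its own was not addressed.

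The rigorous theory of the paradigm assumes its first assertion in one form or another. For fully coupled systems in finite dimensions whose fast motion is assumed to be uniformly hyperbolic, averaging and Gaussian fluctuations were established by Bakhtin \cite{Ba}, Kifer \cite{Ki} and Dolgopyat \cite{Do}; see also \cite{DL}. For fluid equations, the fast variables are either driven by a prescribed noise \cite{DGS,FP,DH} or postulated to be chaotic \cite{CGH,DHL}. Treating the weather as if it were uniformly hyperbolic is known as the chaotic hypothesis \cite{GC}. Chaos has been constructed in other parabolic equations, by Pol\'a\v cik \cite{Po} through the choice of the nonlinearity, by Lu, Wang and Young \cite{LWY} under periodic forcing, and by Vakulenko \cite{Va} for a Boussinesq system with suitably chosen external sources. We know of no deterministic fluid model for which all three assertions have been proved.

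We prove all three for the model of \cite{CHK}. The mechanism for chaos is as follows. Narrow peaks of the atmospheric temperature emit winds, which meet in viscous fronts. A front is displaced when one of its two neighbouring peaks becomes warmer than the other. The displaced front alters the transport of heat, and thereby the temperature of all the peaks. The sea surface temperature under the fronts determines this feedback, and we show that it can be chosen to produce any dynamics.

\begin{enumerate}
\item Main content of the paper
\begin{enumerate}
\item Realization of arbitrary finite-dimensional flows, and of a hyperbolic strange attractor, in the atmospheric equations.
\item Derivation of the coupling of the ocean to the expected wind.
\item Derivation of Hasselmann's Langevin equation for the anomaly, and a proof that its noise does not vanish.
\end{enumerate}
\item Plan of the paper
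\begin{enumerate}[(1)]
\item The rest of the introduction presents the model and the two theorems.
\item Section \ref{sec:chaos} constructs the chaotic atmosphere.
\item Section \ref{sec:stoch} treats its statistics and the stochastic limit.
\item Section \ref{sec:end} gives a summary and open problems. Two auxiliary lemmas are proved in the appendix.
\end{enumerate}
\end{enumerate}

\subsection{The Deterministic Climate Model}

On the torus $\T=(\R/L\Z)^2$, the model of \cite{CHK} reads
\begin{align}
\text{Atmosphere:}\quad
&\partial_t\U^a+(\U^a\cdot\nabla)\U^a+\frac1{Ro^a}\U^{a\perp}+\frac1{Ro^a}\nabla\theta^a=\frac1{Re^a}\Delta\U^a,\label{m1}\\
&\partial_t\theta^a+\U^a\cdot\nabla\theta^a=\gamma(\theta^a-\theta^o)+\frac1{Pe^a}\Delta\theta^a,\\
\text{Ocean:}\quad
&\partial_t\U^o+(\U^o\cdot\nabla)\U^o+\frac1{Ro^o}\U^{o\perp}+\nabla p=\sigma(\U^o-\bar\U^a_{sol})+\frac1{Re^o}\Delta\U^o,\\
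&\partial_t\theta^o+\U^o\cdot\nabla\theta^o=\frac1{Pe^o}\Delta\theta^o,\qquad\Div\U^o=0.\label{m4}
\end{align}
Here $\gamma,\sigma<0$ and $\U^\perp=(-u_2,u_1)$. The current $\U^o$ has zero mean, $\bar\U^a_{sol}$ is the mean-free solenoidal part of the wind, and $p$ collects the gradient terms. A change of the unit of length only changes the Reynolds and P\'eclet numbers, so the choice of $L$ below is no restriction.

We fix $Ro^a$, $\sigma$ and the ocean parameters, put $f=1/Ro^a$, and let the atmosphere evolve on the fast time $s=t/\eps$:
\begin{equation}\label{scaling}
Re^a=2\eps,\quad Pe^a=\frac\eps\kappa,\quad\gamma=-\frac{\kappa}{\eps L^2},\qquad
\U^a=\frac{\U}{\eps},\quad\theta^a=\frac{\theta}{f\eps^2},\quad\theta^o=\frac{S}{f\eps^2}.
\end{equation}
The constant $\kappa>0$ is independent of $\eps$. We decompose the wind as
\[
\U=\nabla\phi+\mathbf P+\eps\mathbf v,\qquad\mathbf v=\bar\U^a_{sol}=f\,\nabla^\perp\Delta^{-1}(\zeta-1),
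\]
where $\mathbf P\in\R^2$ is the mean wind and $f\zeta=f+\operatorname{curl}\U^a$ is the absolute vorticity. Equation \eqref{m1} becomes $\partial_s\U+\nabla(\frac12|\U|^2+\theta)+\eps f\zeta\U^\perp=\frac12\Delta\U$. Hence the fast state $X=(\phi,\theta,\zeta)$, with $\phi$ taken modulo constants, satisfies
\begin{equation}\label{fast}
\begin{aligned}
\partial_s\phi+\tfrac12|\U|^2+\theta+\eps f\Delta^{-1}\Div(\zeta\U^\perp)&=\tfrac12\Delta\phi,\\
\partial_s\theta+\U\cdot\nabla\theta&=\kappa\Delta\theta-\kappa L^{-2}(\theta-S),\\
\partial_s\zeta+\Div(\zeta\U)&=\tfrac12\Delta\zeta .
\end{aligned}
\end{equation}
The slow state $Y=(\U^o,S,\mathbf P)$ satisfies
\begin{equation}\label{slow}
\partial_tY=AY+\mathcal B(Y)+\cC(X,Y),
\end{equation}
where, with $\mathbb P$ the Leray projection,
\begin{itemize}
\item $A=\operatorname{diag}(\sigma+\Delta/Re^o,\ \Delta/Pe^o,\ 0)$ is the dissipation operator;
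\item $\mathcal B(Y)=(-\mathbb P(\U^o\cdot\nabla\U^o),\,-\U^o\cdot\nabla S,\,0)$ is the transport operator;
\item $\cC(X,Y)=\big(-\sigma\mathbf v,\ 0,\ -fL^{-2}\int_\T\zeta\,(\nabla\phi+\mathbf P)^\perp d\x\big)$ is the coupling operator.
\end{itemize}
We have used $\mathbb P\U^{o\perp}=0$ and $\int\zeta\mathbf v^\perp=0$. The system \eqref{fast}--\eqref{slow} is an exact rewriting of \eqref{m1}--\eqref{m4}. We take $X\in(H^3/\R)\times H^3\times H^2$, with $\zeta$ of mean one. We write $\cY^m$ for the Hilbert space of slow states with $\U^o,S\in H^m$, and $\|Y\|$ for the norm of $\cY^2$.

The \emph{frozen atmosphere} is \eqref{fast} with $\eps=0$ and $Y$ constant. It depends on $Y$ only through $(S,\mathbf P)$.

\begin{definition}\label{def:sol}
Let $B$ be a bounded open convex subset of a Banach space, and give $\cM=(\R/\Z)\times B$ the norm $\max(|\alpha|,\|w\|)$. A map $F:\cM\to\cM$ is of \emph{solenoid type} if
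\[
F(\alpha,w)=\big(3\alpha+\chi(\alpha,w),\,g(\alpha,w)\big),\qquad|\chi|\le\tfrac1{20},\quad\|D\chi\|\le\tfrac1{10},\quad\sup\|Dg\|<1,
\]
and $g(\cM)$ lies at a positive distance from $\partial B$.
\end{definition}

Such a map is uniformly hyperbolic. It preserves the cone $\|\dot w\|\le|\dot\alpha|$ and stretches the vectors in it by at least $2.9$, and it contracts the vectors whose images lie outside it. Its orbits solve
\begin{equation}\label{bvp}
\alpha_k=\tfrac13\big(\alpha_{k+1}-\chi(\alpha_k,w_k)\big),\qquad w_{k+1}=g(\alpha_k,w_k),
\end{equation}
and the right-hand side is a contraction in the supremum norm. So the complete orbits of $F$ correspond to those of $\alpha\mapsto3\alpha$, and form a Smale--Williams solenoid.

\begin{theorem}[Chaotic weather]\label{thm:chaos}
There exist $L,\kappa>0$, a smooth function $S_*$, an open ball $\cU\subset H^2\times\R^2$ centred at $(S_*,0)$, and an open set of fast states, identified with a set $\cM$ by analytic coordinates, such that the following holds uniformly for $(S,\mathbf P)\in\cU$.
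\begin{enumerate}[a.]
\item Every solution of the frozen atmosphere starting at $X\in\cM$ is global. It returns to a fixed hypersurface of $\cM$ after a time $\cT_Y(X)$, and the return map $F_Y$ is of solenoid type.
\item There is an $F_Y$-invariant probability measure $\mu_Y$ such that
\begin{equation}\label{mix}
|\E_\ell[a\circ F_Y^n]-\mu_Y(a)|\le C\|a\|_{Lip}\,e^{-c\sqrt n}
\end{equation}
for every bounded Lipschitz function $a$ and every standard pair $\ell$ (a regular ensemble of states along a curve; see Definition \ref{def:pair}).
\end{enumerate}
\end{theorem}

Here $\|a\|_{Lip}$ includes the supremum norm.

\subsection{The Stochastic Climate Model}

The measure $\mu_Y$ defines the expected coupling, and the fluctuation about it during one return:
\[
\bar\cC(Y)=\frac{1}{\mu_Y(\cT_Y)}\,\mu_Y\Big(\int_0^{\cT_Y}\cC(X(s),Y)\,ds\Big),\qquad
\Xi(X,Y)=\int_0^{\cT_Y(X)}\big(\cC(X(s),Y)-\bar\cC(Y)\big)ds,
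\]
where $X(s)$ is the frozen solution. For $l\in\cY^2$ put $\Xi_l=\langle\Xi(\cdot,Y),l\rangle$, and define the Green--Kubo covariance by
\begin{equation}\label{GK}
\langle\Sigma(Y)l,l\rangle=\frac1{\mu_Y(\cT_Y)}\sum_{i\in\Z}\mu_Y\big(\Xi_l\cdot\Xi_l\circ F_Y^{|i|}\big).
\end{equation}
Hasselmann's averaged and stochastic climate models are
\begin{align}
\partial_t\bar Y&=A\bar Y+\mathcal B(\bar Y)+\bar\cC(\bar Y),&\bar Y(0)&=Y_0,\label{avg}\\
dY'&=\big(A+D\mathcal B(\bar Y)+D\bar\cC(\bar Y)\big)Y'\,dt+\Sigma(\bar Y)^{1/2}\,dW,&Y'(0)&=0,\label{langevin}
\end{align}
where $W$ is a cylindrical Wiener process on $\cY^2$.

\begin{theorem}[Hasselmann's paradigm]\label{thm:main}
In the setting of Theorem \ref{thm:chaos}, there are a non-empty open set $\mathcal O$ of fast states and a smooth perturbation $\mathsf e$ of the wind with the following property. Let $Ro^a,Ro^o,Re^o,Pe^o>0$ and $\sigma<0$ be arbitrary, and let $Y_0\in\cY^4$ with $(S_0,\mathbf P_0)\in\cU$. Take
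\[
Y(0)=Y_0,\qquad X(0)=X_0+U\mathsf e\in\mathcal O,
\]
where $X_0$ is deterministic and $U$ is any real random variable with a density. Then there is $T>0$, independent of $\eps$, $X_0$ and $U$, such that for small $\eps$ the solution $(X^\eps,Y^\eps)$ of \eqref{fast}--\eqref{slow} exists for $t\in[0,T]$, and:
\begin{enumerate}[a.]
\item $\bar\cC$ is of class $C^2$, and $Y^\eps\to\bar Y$ in probability in $C([0,T];\cY^2)$;
\item $\eps^{-1/2}(Y^\eps-\bar Y)$ converges in law in $C([0,T];\cY^2)$ to the mild solution of \eqref{langevin};
\item $\Sigma(Y)$ is of trace class, and its $\U^o$-block is non-zero for every $(S,\mathbf P)\in\cU$.
\end{enumerate}
Any prescribed $T$ is admissible if $Ro^a$ and $Pe^o$ are large enough and $\|\U^o_0\|_{H^4}$ is small enough.
\end{theorem}

\begin{remark}
The only randomness is the number $U$, whose range may be arbitrarily short and whose law does not appear in the limit. The first component of \eqref{avg} is the ocean equation with stress $\sigma(\U^o-\E[\bar\U^a_{sol}])$. This is the coupling postulated in \cite{CHK}, with the expectation now taken over the strange attractor. The term $D\bar\cC$ in \eqref{langevin} is the linear response of the weather statistics to the slow anomaly.
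\end{remark}

\section{Chaotic Dynamics of the Deterministic Atmosphere}\label{sec:chaos}

In the spaces chosen above, our systems are semilinear parabolic, with polynomial nonlinearities that lose at most one derivative. We use the following standard consequences \cite[Chapter 3]{He}.
\begin{itemize}
\item[(P)] A solution continues as long as it is bounded. A family of real solutions that is bounded on $[0,s_1]$ is relatively compact at times $s\in[s_0,s_1]$, for any $s_0>0$. It extends to a bounded holomorphic function of the data, the parameters and these times, on a complex neighbourhood of uniform width.
\end{itemize}

For $\eps=0$ and $\mathbf P=0$, the pair $(\phi,\theta)$ satisfies the closed system
\begin{equation}\label{frozen}
\partial_s\phi+\tfrac12|\nabla\phi|^2+\theta=\tfrac12\Delta\phi,\qquad
\partial_s\theta+\nabla\phi\cdot\nabla\theta=\kappa\Delta\theta-\kappa L^{-2}(\theta-S).
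\end{equation}
We first prove that this system can imitate any flow. Its dynamics will take place on the time scale $\tau=s/(\kappa L^2)$.

\begin{proposition}[Realization of flows]\label{prop:real}
Let $Q$ be a smooth compactly supported vector field on $\R^n$ with $Q(0)=0$ and flow $\varphi_\tau$. Let $\mathcal D\subset\R^n$ be bounded and open, and let $\delta>0$. There exist $L,\kappa$, a smooth $S=S_*$, a bounded open convex neighbourhood $B_0$ of zero in a Banach space, and analytic coordinates $(\xi,w)$ for $(\phi,\theta)$ with the following properties. The solutions of \eqref{frozen} with data $(\xi_0,w_0)\in\mathcal D\times B_0$ are uniformly bounded for $\tau\in[0,2]$. For $\tau\in[\frac12,2]$:
\begin{enumerate}[(i)]
\item $w(\tau)\in\frac12B_0$, and the map $(\tau,\xi_0,w_0)\mapsto(\xi(\tau),w(\tau))$ is within $\delta$ of $(\varphi_\tau(\xi_0),0)$ in $C^1$;
\item on a fixed disc of radius $2$ in $\T$, in Cartesian coordinates centred on it,
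\[
\big|\nabla\phi+\big(\tanh(x_1+\xi_1(\tau)/2),\,0\big)\big|\le\delta .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We replace $Q$ by a network whose nonlinearities depend on one variable each. We then build a sea surface temperature with one front for each variable, and reduce \eqref{frozen} to the motion of the fronts.

\step{Step 1: Reduction to a network.}
This device is familiar from the theory of recurrent neural networks \cite{FN}. Approximate $Q$ in $C^1$, on a large ball, by a polynomial field $\tilde Q$ with $\tilde Q(0)=0$. By polarization, there are finitely many linear forms $\omega_1,\dots,\omega_d$ on $\R^n$, with $\omega_1(\xi)=\xi_1$, whose $m$-th powers span the homogeneous polynomials of degree $m$ for each $1\le m\le1+\deg\tilde Q$. Thus $\tilde Q(\xi)=\sum_jQ_j(\omega_j(\xi))$, with polynomials $Q_j:\R\to\R^n$ that vanish at $0$.

The map $\Omega=(\omega_j):\R^n\to\R^d$ has a left inverse $\Omega^+$. Write $z=\Omega\xi+\nu$ with $\Omega^+\nu=0$, and consider
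\begin{equation}\label{network}
\frac{dz}{d\tau}=\Omega\sum_jQ_j(z_j)-\Lambda(z-\Omega\Omega^+z)=:\sum_{j=1}^dZ_j(z_j).
\end{equation}
Each $Z_j:\R\to\R^d$ is a polynomial with $Z_j(0)=0$. In the new variables, $\nu'=-\Lambda\nu$ and $\xi'=\sum_jQ_j(\omega_j(\xi)+\nu_j)$. Hence, for a good approximation $\tilde Q$ and large $\Lambda$, the flow of \eqref{network} on $\mathcal D\times\{|\nu|\le1\}$ is as $C^1$-close as we wish to $(\varphi_\tau(\xi),0)$ for $\tau\in[\frac12,2]$. We fix such a network.

\step{Step 2: The sea surface temperature.}
Let $G$ be the Green function of $1-\Delta$ on the unit torus. Choose equally spaced points $\mathbf p_1,\dots,\mathbf p_{d+1}$ on a segment of length $\frac1{10}$ with irrational slope.

The functions $G(\cdot-\mathbf p_i)$ are linearly independent on every piece of the perpendicular bisector of $\mathbf p_j\mathbf p_{j+1}$. Indeed, a non-trivial combination is real-analytic except at its poles, where its modulus tends to infinity. If it vanished on a piece of the bisector, it would vanish along the whole line, which therefore could not meet a pole. This line is dense in the torus, which is a contradiction.

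We may thus choose points $\mathbf a_{jl}$, $l=1,\dots,d+1$, on this bisector and near the midpoint, such that for each $j\le d$ the matrix $\big(G(\mathbf a_{jl}-\mathbf p_i)\big)_{i,l}$ is invertible. The points $\mathbf p_j$ and $\mathbf p_{j+1}$ are strictly closer to $\mathbf a_{jl}$ than all other $\mathbf p_i$ and all periodic images.

Let $\Gamma\ge0$ be a smooth non-zero radial function supported in the unit disc, and let $\Psi=(1-\Delta)^{-1}\Gamma$ on $\R^2$. For $|\x|\ge1$, $\Psi$ is a multiple of the Bessel function $K_0(|\x|)\sim\sqrt{\pi/(2|\x|)}\,e^{-|\x|}$. Let $v_{jl}\in C_c^\infty(\R^2)$ be functions to be fixed in Step 4. On $\T$, for large $L$, define
\begin{gather*}
\Gamma_j=\Gamma(\cdot-L\mathbf p_j),\qquad V_1=\sum_{j,l}v_{jl}(\cdot-L\mathbf a_{jl}),\qquad\psi_j=(1-2L^{-2}V_1-\Delta)^{-1}\Gamma_j,\\
\psi_*=\sum_j\psi_j,\qquad q_j=\frac{\psi_j}{\psi_*},\qquad V=-\frac{\Delta\psi_*}{2\psi_*}=-\frac12+L^{-2}V_1+\sum_j\frac{\Gamma_j}{2\psi_*},
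\end{gather*}
and set
\[
\kappa=e^{\sqrt L},\qquad S_*=V-L^2\Delta V-\kappa^{-1}L^2\,\nabla\log\psi_*\cdot\nabla V .
\]
With the Cole--Hopf substitution $e^{-\phi}=\psi_*h$ and $\theta=V+\vartheta$, the system \eqref{frozen} becomes
\begin{equation}\label{hsys}
\begin{aligned}
\partial_sh&=\cL h+\vartheta h,\qquad\qquad\cL=\tfrac12\Delta+\nabla\log\psi_*\cdot\nabla,\\
\partial_s\vartheta&=\kappa(\Delta-L^{-2})\vartheta-\nabla\phi\cdot\nabla\vartheta+\nabla V\cdot\nabla\log h .
\end{aligned}
\end{equation}
In the rest of the proof, constants are independent of $L$, and $a\lesssim b$ means $a\le CL^Cb$. Note that $e^{-cL}$ is smaller than every power of $\kappa^{-1}$, and that $\kappa^{-1}$ is smaller than every power of $L^{-1}$.

\step{Step 3: The slow modes of $\cL$.}
By the maximum principle, $\psi_j$ lies between the functions $(1\pm CL^{-2}-\Delta)^{-1}\Gamma_j$. The asymptotics of $K_0$, followed by interior elliptic estimates, give
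\begin{equation}\label{psi}
\psi_j=\big(1+O(L^{-1})\big)\sum_{\mathbf k\in\Z^2}\Psi\big(\cdot-L(\mathbf p_j+\mathbf k)\big),\qquad|\partial^\beta\psi_j|\le C_\beta\psi_j .
\end{equation}
So $\nabla\log\psi_*$, $q_j$ and $V$ are bounded together with all their derivatives, and $e^{-CL}\le\psi_*\le C$. On the support of $\Gamma_k$ we have $q_j-\delta_{jk}=O(e^{-cL})$, with all derivatives. Therefore
\begin{equation}\label{Lq}
\cL q_j=\sum_k\frac{\Gamma_k}{2\psi_*}(q_j-\delta_{jk})=O(e^{-cL})\quad\text{in every }C^m .
\end{equation}

The operator $\cL$ is self-adjoint in $L^2(\psi_*^2d\x)$. Let $\Pi$ be the orthogonal projection onto the span of the $q_j$. Then
\[
\Pi h=\sum_j\langle m_j,h\rangle q_j,\qquad m_j=\psi_*\sum_k(M^{-1})_{jk}\psi_k,\qquad M_{jk}=\int\psi_j\psi_k,
\]
where $\langle\cdot,\cdot\rangle$ is the unweighted pairing. The diagonal entries of $M$ tend to $\|\Psi\|_{L^2}^2$, and the others are $O(e^{-cL})$. Consequently $m_j$ is bounded in $L^1$, has integral one, and is $O(e^{-c\sqrt L})$ at distances greater than $\sqrt L$ from $L\mathbf p_j$. Moreover $m_jq_k-\delta_{jk}m_j=O(e^{-cL})$ in $L^1$. By \eqref{Lq} and self-adjointness, $\Pi\cL$ and $\cL\Pi$ have norm $O(e^{-cL})$ from $L^2$ to every $H^m$.

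Put $\tilde\cL=(1-\Pi)\cL(1-\Pi)$. We claim that, if $\Pi\tilde h=0$ and $2\le m\le m'\le m+1$, then
\begin{equation}\label{semigroup}
\|e^{s\tilde\cL}\tilde h\|_{H^{m'}}\lesssim\big(1+s^{-(m'-m)/2}\big)e^{-s/L^2}\|\tilde h\|_{H^m}.
\end{equation}
The semigroup $e^{s\cL}$ contracts $L^\infty$. For $s\le1$ it satisfies the usual smoothing estimates with uniform constants. Since $\tilde\cL-\cL=O(e^{-cL})$, this proves \eqref{semigroup} for $s\le L^2$.

For larger $s$ we need a spectral gap. The operator $H=-\frac12\Delta+\frac12-\Gamma/(2\Psi)$ on $L^2(\R^2)$ has essential spectrum $[\frac12,\infty)$ and the positive zero mode $\Psi$. Hence $\langle Hu,u\rangle\ge c\|u\|^2-C\langle u,\Psi\rangle^2$. Take a smooth partition $\sum_{j=0}^{d+1}\chi_j^2=1$ of $\T$ with gradients $O(1/L)$. For $j\ge1$, let $\chi_j$ equal one on a disc of radius $cL$ about $L\mathbf p_j$ and be supported in the doubled disc, these discs being disjoint. For $u=\psi_*\tilde h$, the IMS localization formula \cite[Theorem 3.2]{CFKS} gives
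\[
-\int\tilde h\,\cL\tilde h\,\psi_*^2=\int\tfrac12|\nabla u|^2-Vu^2\ge(c-o(1))\|u\|_{L^2}^2-C\sum_{j\ge1}\big\langle u,\chi_j\Psi(\cdot-L\mathbf p_j)\big\rangle^2 .
\]
Now $u$ is orthogonal to each $\psi_j$, and $\psi_j-\chi_j\Psi(\cdot-L\mathbf p_j)\to0$ in $L^2$. So the last sum is $o(1)\|u\|_{L^2}^2$, and $e^{s\tilde\cL}\tilde h$ decays like $e^{-cs}$ in the weighted norm. Removing the weight and smoothing for a unit of time bounds the left side of \eqref{semigroup} by $Ce^{CL-cs}\|\tilde h\|_{L^2}$. This proves the claim for $s\ge L^2$.

\step{Step 4: The reduced vector field.}
Write
\[
h=h_y+\tilde h,\qquad h_y=\sum_je^{y_j}q_j,\qquad\Pi\tilde h=0,\qquad z_j=y_{j+1}-y_j .
\]
We allow complex $y$ with $|\operatorname{Im}y_j|<1$. Since the $q_j$ are positive and sum to one, $\operatorname{Re}h_y$ is bounded below, locally uniformly in $y$. Let $\mathcal G=(L^{-2}-\Delta)^{-1}$, whose kernel is $G((\x-\x')/L)$, and define
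\[
\bar\vartheta(y)=\kappa^{-1}\mathcal G(\nabla V\cdot\nabla\log h_y),\qquad
\mathcal R^L_i(y)=\kappa L^2\langle m_i,\bar\vartheta(y)\rangle=L^2\int(\mathcal Gm_i)\,\nabla V\cdot\nabla\log h_y .
\]
The functions $\mathcal R^L_i$ depend only on $z$. We compute their limit as $L\to\infty$.

The supports of the $\Gamma_k$ contribute $O(e^{-cL})$, because $\nabla h_y$ is of that size there. Elsewhere $L^2\nabla V=\nabla V_1$. At the points $L\mathbf a_{jl}+\x$, with $\x$ bounded, we have $\mathcal Gm_i\to G(\mathbf a_{jl}-\mathbf p_i)$ in $C^1$. By \eqref{psi}, only $\psi_j$ and $\psi_{j+1}$ matter there, and $\psi_{j+1}/\psi_j\to e^{\mathbf n\cdot\x}$. Here $\mathbf n\ne0$ is the difference of the unit vectors pointing to $\mathbf a_{jl}$ from $\mathbf p_j$ and from $\mathbf p_{j+1}$. Thus
\[
h_y\to e^{y_j}\,\frac{1+e^{z_j+\mathbf n\cdot\x}}{1+e^{\mathbf n\cdot\x}} .
\]
After integration by parts we obtain, locally uniformly in $y$,
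\begin{gather*}
\mathcal R_i^L\to\mathcal R_i(z)=\sum_{j,l}G(\mathbf a_{jl}-\mathbf p_i)\big(H_{jl}(z_j)-H_{jl}(0)\big),\\
H_{jl}(z)=-|\mathbf n|^2\int_{\R^2}v_{jl}(\x)\,\varsigma(z+\mathbf n\cdot\x)\,d\x,\qquad\varsigma(t)=\frac1{4\cosh^2(t/2)} .
\end{gather*}

The function $H_{jl}$ can be the convolution of $\varsigma$ with any element of $C_c^\infty(\R)$. Since $\int\varsigma=1$, convolution with $\varsigma$ maps the polynomials onto the polynomials. Since $\varsigma$ decays exponentially, cutting a polynomial off far away changes its convolution arbitrarily little on a given compact subset of $\{|\operatorname{Im}z|<\pi\}$. So $H_{jl}$ can approximate any polynomial on such a set.

By the invertibility arranged in Step 2, we can now fix the $v_{jl}$ so that the equations $z_i'=\mathcal R_{i+1}(z)-\mathcal R_i(z)$ are as $C^1$-close to \eqref{network} as we wish on a given compact set. The same then holds for $\mathcal R^L$ when $L$ is large.

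\step{Step 5: Reduction of the PDE.}
We normalize $h$ by $y_1(0)=0$. Let $z(0)$ range over a complex neighbourhood, of small width independent of $L$, of the real data considered in Step 1. The solution $y^L(\tau)$ of $y'=\mathcal R^L(y)$ then stays, for $\tau\le2$, in a fixed compact subset of $\{|\operatorname{Im}y_j|<\frac12\}$.

Let $\tilde h(0)$ and $\vartheta(0)$ be complex, with $H^3$-norms at most $\varrho=\kappa^{-1/4}$. We work on the maximal interval of times $\tau\le2$ on which
\[
\|\tilde h\|_{H^3}+\|\vartheta\|_{H^3}\le\kappa^{-1/8},\qquad|y-y^L|\le\tfrac14 .
\]
There $\operatorname{Re}h\ge c$, and the last two terms in the equation for $\vartheta$ in \eqref{hsys} are $\lesssim1$ in $H^2$. The semigroup of $\kappa(\Delta-L^{-2})$ has norm at most $C(1+(\kappa s)^{-1/2})e^{-\kappa s/L^2}$ from $H^2$ to $H^3$, and the integral of this bound is $\lesssim\kappa^{-1}$. Also
\[
\partial_s\tilde h=\tilde\cL\tilde h+(1-\Pi)(\vartheta h)+O(e^{-cL}).
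\]
Duhamel's formula and \eqref{semigroup} give
\begin{equation}\label{est1}
\|\vartheta\|_{H^3}\lesssim\varrho e^{-\kappa s/L^2}+\kappa^{-1},\qquad\|\tilde h\|_{H^3}\lesssim\varrho e^{-s/L^2}+\kappa^{-1}.
\end{equation}
Pairing the equation for $h$ with $m_j$, we find
\[
\big|\partial_sy_j-\langle m_j,\vartheta\rangle\big|\lesssim\|\vartheta\|_{H^3}\|\tilde h\|_{H^3}+e^{-cL}.
\]
The difference $\vartheta_1=\vartheta-\bar\vartheta(y)$ satisfies
\[
\partial_s\vartheta_1=\kappa(\Delta-L^{-2})\vartheta_1-\nabla\phi\cdot\nabla\vartheta+\nabla V\cdot\nabla\log(h/h_y)-\partial_s\bar\vartheta(y).
\]
The last three terms are $\lesssim\varrho e^{-s/L^2}+\kappa^{-1}$ in $H^2$. Therefore
\begin{equation}\label{est2}
\|\vartheta_1\|_{H^3}+\Big|\partial_sy-\frac{\mathcal R^L(y)}{\kappa L^2}\Big|\lesssim\varrho e^{-\kappa s/L^2}+\kappa^{-1}e^{-s/L^2}+\kappa^{-2}.
\end{equation}
The integral of the right-hand side over $s\le2\kappa L^2$ is $\lesssim\kappa^{-1}$, and $\mathcal R^L$ is Lipschitz uniformly in $L$. Gronwall's inequality gives $|y-y^L|\lesssim\kappa^{-1}$. Together with \eqref{est1}, this shows that the maximal interval is all of $\tau\le2$, and that
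\begin{equation}\label{est3}
|y-y^L|+|\partial_\tau y-\mathcal R^L(y)|+\|\tilde h\|_{H^3}+\|\vartheta\|_{H^3}+\kappa\|\vartheta_1\|_{H^3}\lesssim\kappa^{-1}\qquad(\tfrac14\le\tau\le2).
\end{equation}

We restart the Duhamel formulas for $\tilde h$ and $\vartheta_1$ four times, gaining half a derivative each time. The kernels $s^{-1/4}$ and $(\kappa s)^{-3/4}$ that appear are integrable at zero, so \eqref{est3} holds with $H^5$ in place of $H^3$ for $\tau\ge\frac12$. The equations then give $\|\partial_s\tilde h\|_{H^3}+\|\partial_s\vartheta\|_{H^3}\lesssim\kappa^{-1}$, that is,
\begin{equation}\label{est4}
\|\partial_\tau\tilde h\|_{H^3}+\|\partial_\tau\vartheta\|_{H^3}\lesssim1 .
\end{equation}

\step{Step 6: Conclusion.}
Take $\xi=\Omega^+z$ and $w=(\nu,e^{-y_1}\tilde h,\vartheta)$ as coordinates. Give $w$ the norm
\[
\max\big(|\nu|,\ \kappa^{-1/2}\|e^{-y_1}\tilde h\|_{H^3},\ \kappa^{-1/2}\|\vartheta\|_{H^3}\big).
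\]
Let $B_0$ be the set on which $|\nu|<1$ and both $H^3$-norms are less than $\varrho/2$.

The solution is holomorphic in the data. By \eqref{est3} and Cauchy's estimates, its difference from $(y^L,0,0)$ has derivatives $\lesssim\kappa^{-1}/\varrho=\kappa^{-3/4}$ with respect to the data in the unweighted norms, hence $\lesssim\kappa^{-1/4}$ in the weighted ones. The $\tau$-derivatives are controlled by \eqref{est3} and \eqref{est4}; the latter contributes $\lesssim\kappa^{-1/2}$ in the weighted norm. With Steps 1 and 4, this proves (i) for large $L$.

For (ii), centre the disc at $L(\mathbf p_1+\mathbf p_2)/2$, with the $x_1$-axis pointing towards $L\mathbf p_2$. By \eqref{psi}, a constant multiple of $\psi_*h_y$ converges there in $C^1$ to $\cosh(x_1+z_1/2)$. Finally $z_1=\xi_1+\nu_1$, and both $\nu$ and $\tilde h$ are small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}a]
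Apply Proposition \ref{prop:real} to the vector field of Lemma \ref{lem:kuz}, with $\delta$ small. By the implicit function theorem, the solutions cross the hypersurface of that lemma transversally at a time $\tau\in[0.85,1.15]$. The return map for $(\phi,\theta)$ is as $C^1$-close as we wish to $(\alpha,w)\mapsto(3\alpha,0)$, where $w$ now also contains the five coordinates $\varpi$ of the lemma. Its image lies well inside its domain. From now on $L$ and $\kappa$ are fixed, and constants may depend on them.

It remains to include $\zeta$, which is passive when $\eps=0$. Let $\mathcal K$ be its solution operator over one return. The drift is bounded, so $\mathcal K$ is a Markov operator whose kernel is bounded below, by the Harnack inequality \cite{AS}. It also maps $L^1$ boundedly into $H^2$. For $u$ of zero mean we thus have $\|\mathcal Ku\|_{L^1}\le(1-c)\|u\|_{L^1}$. Hence $\mathcal K$ is a strict contraction on such functions in the norm $\|u\|_{L^1}+c_1\|u\|_{H^2}$, for small $c_1$.

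It follows that a large ball for $\zeta-1$ is mapped into a smaller one. On this ball, the derivative of the new $\zeta$ with respect to the other coordinates is bounded. We multiply the norm of $\zeta-1$ by a small constant, append $\zeta-1$ to $w$, and use the maximum of the norms. The return map is then of solenoid type for $(S,\mathbf P)=(S_*,0)$, with room to spare. By (P), it remains so on a small ball $\cU$, and $\sup\cT_Y<\frac32\inf\cT_Y$. Iteration gives global existence.
\end{proof}

The next lemma will show that the weather really exerts a fluctuating stress.

\begin{lemma}\label{lem:two}
The construction can be made so that, for every $(S,\mathbf P)\in\cU$, the map $F_Y$ has two fixed points $X_\pm$ whose periodic orbits have different time averages of $\mathbf v$.
\end{lemma}

\begin{proof}
By the contraction \eqref{bvp}, there is one fixed point with $\alpha_{k+1}=\alpha_k$ and one with $\alpha_{k+1}=\alpha_k+1$. Their $\zeta$-components are positive, being the limits of $\mathcal K^n1$. As $\delta\to0$, their $\xi$-components tend to the two fixed points of Lemma \ref{lem:kuz}, on whose orbits $\xi_1\equiv\pm1$.

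By Proposition \ref{prop:real}(ii), for small $\delta$ and $\cU$ the winds on the two orbits satisfy the hypothesis of Lemma \ref{lem:harnack}. So the two time averages of $\zeta$ differ, and $\mathbf v$ determines $\zeta$.
\end{proof}

\section{The Stochastic Limit of the Climate Model}\label{sec:stoch}

\noindent{\bf Roadmap of the section.}
We follow the method of standard pairs and martingales of Dolgopyat \cite{Do}; see also \cite{DL}. Those results do not apply directly, because our fast and slow variables are infinite-dimensional and the slow equation contains an unbounded operator. We therefore give the full argument, using holomorphic curves to control the loss of derivatives. Section \ref{sec:frozen} compares nearby ensembles and deduces loss of memory and linear response; for the latter in finite dimensions, see \cite{Ru}. Section \ref{sec:coupled} applies these results to the coupled model.

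\subsection{Statistics of the frozen atmosphere}\label{sec:frozen}

We complexify the space of $w$ with the norm $\|a+ib\|=\sup_t\|a\cos t+b\sin t\|$, which preserves the norms of real operators. On $\cY^m$ we use the complex Hilbert norm. By (P), $F_Y$ and $\cT_Y$ are bounded and holomorphic on a complex neighbourhood of $\cM\times\cU$ of fixed width. Reducing this width, we have $\|D\chi\|\le\frac15$ and $\|Dg\|\le\lambda_0<1$ on it. After shrinking $\cU$, all estimates hold on a slightly larger ball. We lift $\alpha$ to $\R$.

\begin{definition}\label{def:pair}
Fix a small $r>0$ and a large $K$. Let $I$ be a compact interval and $I_r$ its complex $r$-neighbourhood.
\begin{enumerate}[a.]
\item A \emph{regular pair} $\ell$ over $I$ consists of a curve $X(\alpha)=(\alpha,w(\alpha))$ in $\R\times B$ and a probability density $\rho$ on $I$. We require that $w$ and $\log\rho$ extend holomorphically to $I_r$, with $\|w'\|\le1$ and $|(\log\rho)'|\le K$. We write $\E_\ell$ for the corresponding expectation.
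\item The pair is \emph{standard} if $2\le|I|\le4$.
\item A \emph{step of size $\delta$} for $F=F_Y$ sends $X(\alpha)$ to $F(X(\alpha))+e(\alpha)$, where $e=(e_1,e_2)$ is holomorphic on $I_r$, real on $I$, and bounded by $\delta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:inv}
If $r$ is small, $K\ge K(r)$ and $\delta\le\delta(r)$, then a step of size $\delta$ maps a regular pair to a regular pair over an interval at least $2.5$ times as long.
\end{lemma}

\begin{proof}
The new angle is $b(\alpha)=3\alpha+\chi(X(\alpha))+e_1(\alpha)$. By Cauchy's estimate, $|b'-3|\le\frac12$ on $I_{r/2}$. So $b$ has a holomorphic inverse on $b(I)_r$, with $|(b^{-1})'|\le0.4$. The new curve $(g\circ X+e_2)\circ b^{-1}$ has slope at most $0.4(\lambda_0+2\delta/r)\le1$. The new density $(\rho/b')\circ b^{-1}$ has logarithmic derivative at most $0.4(K+C(r))\le K$.
\end{proof}

Cutting its interval into pieces, we see that the image of a standard pair is a mixture of standard pairs. For two pairs over the same interval, let
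\[
\eta=\|w-\tilde w\|_{C^1(I)}+\sup_I|\log(\rho/\tilde\rho)| .
\]
This quantity is bounded when $1\le|I|\le4$.

\begin{lemma}[Matching]\label{lem:match}
Let $\ell,\tilde\ell$ be regular pairs over the same $I$, with $1\le|I|\le4$. Apply $F$ to $\ell$ a total of $n\ge1$ times, and apply $n$ steps of size $\delta\le\min(\delta(r),\frac1{20})$ to $\tilde\ell$. Call two orbits $(X_k)$ and $(\tilde X_k)$ matched if they have the same final angle $\beta$. Let $v_k=w_k'$ be the slopes and $J_k=d\alpha_{k+1}/d\alpha_k$ the expansion factors along the curves, and let $\rho_n$ be the final density. There are $C$ and $\lambda\in(\frac34,1)$ such that matched orbits satisfy
\begin{gather}
|X_k-\tilde X_k|+\|v_k-\tilde v_k\|+|\log(J_k/\tilde J_k)|\le C(\lambda^k\eta+\delta),\label{match1}\\
|\log(\rho_n/\tilde\rho_n)(\beta)|\le C(\eta+n\delta).\label{match2}
\end{gather}
Every initial point further than $\min(\frac1{10},C(\eta+\delta))$ from the ends of $I$ is matched. Consequently,
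\begin{equation}\label{match3}
|\E_\ell a(X_n)-\E_{\tilde\ell}\,a(\tilde X_n)|\le C\|a\|_{Lip}(\eta+n\delta).
\end{equation}
\end{lemma}

\begin{proof}
Put $D_k=|X_k-\tilde X_k|$. By \eqref{bvp},
\[
|\alpha_k-\tilde\alpha_k|\le\tfrac13\big(D_{k+1}+\tfrac1{10}D_k+\delta\big),\qquad\|w_{k+1}-\tilde w_{k+1}\|\le\lambda_0D_k+\delta .
\]
Moreover $\alpha_n=\tilde\alpha_n$ and $\|w_0-\tilde w_0\|\le\eta+|\alpha_0-\tilde\alpha_0|$. Take $\lambda\in(\max(\lambda_0,\frac34),1)$. The number $D=\max_kD_k/(\lambda^k\eta+\delta)$ then satisfies $D\le\max(0.4,\lambda_0/\lambda)D+2$, so $D\le C$.

Next, $J_k=3+D\chi(X_k)(1,v_k)$ and $v_{k+1}=Dg(X_k)(1,v_k)/J_k$. For the second orbit the same formulas hold up to $O(\delta)$. Hence
\[
\|v_{k+1}-\tilde v_{k+1}\|\le\tfrac12\|v_k-\tilde v_k\|+C(D_k+\delta),\qquad\|v_0-\tilde v_0\|\le\eta+CD_0 .
\]
This proves \eqref{match1}. Since $\rho_n(\beta)=\rho(\alpha_0)\prod_{k<n}J_k^{-1}$, \eqref{match2} follows.

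In both evolutions $|\alpha_n-3^n\alpha_0|\le3^n/20$. So the final intervals overlap, and the points further than $\frac1{10}$ from the ends are matched. At an end of the overlap, one orbit starts at an end of $I$, and by \eqref{match1} the other starts within $C(\eta+\delta)$ of it. Finally, \eqref{match3} follows by writing both expectations as integrals over $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}b]
Let $\Delta_n$ be the supremum of $|\E_\ell a\circ F^n-\E_{\tilde\ell}\,a\circ F^n|$ over all standard pairs and all $\|a\|_{Lip}\le1$. This sequence is non-increasing.

Given two standard pairs, translate one by an integer so that their intervals overlap in length at least one. Apply Lemma \ref{lem:match} on the overlap, with $\delta=0$, for $m$ steps. Cut both images into standard pairs, using the same intervals on the matched part, except within distance $2$ of its ends. For $m\ge m_0$ these common pieces carry mass at least $c$ in each image, and by \eqref{match2} their weights are comparable.

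On each common piece, the two curves are $C\lambda^m$-close in $C^1$. The oscillation of $\log(\rho_m/\tilde\rho_m)$ on it is at most $C\lambda^{m/2}$. Indeed, the factors with $k\ge m/2$ are controlled by \eqref{match1}, while the other factors are Lipschitz functions of angles that vary by at most $C2^{-(m-k)}$. So the two normalized pieces have $\eta\le C\lambda^{m/2}$. Applying \eqref{match3} to the common mass gives
\[
\Delta_{n+m}\le(1-c)\Delta_n+C\lambda^{m/2}.
\]
Iterating with $m\approx\sqrt n$ yields $\Delta_n\le Ce^{-c\sqrt n}$.

Images of standard pairs are mixtures of standard pairs, so $\E_\ell a\circ F^n$ is a Cauchy sequence whose limit does not depend on $\ell$. Since $F(\cM)$ is relatively compact, the limit is given by a probability measure. This measure is invariant and satisfies \eqref{mix}.
\end{proof}

By duality, \eqref{mix} and \eqref{match3} also hold for Hilbert-valued $a$. The map $F_{\tilde Y}$ is a step of size $C\|Y-\tilde Y\|$ for $F_Y$. Hence
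\begin{equation}\label{cont}
|\mu_Y(a)-\mu_{\tilde Y}(a)|\le C\|a\|_{Lip}\big(n\|Y-\tilde Y\|+e^{-c\sqrt n}\big)\qquad\text{for all }n\ge1 .
\end{equation}

\begin{lemma}[Linear response]\label{lem:resp}
Let $a(X,Y)$ be Hilbert-valued, bounded and holomorphic on a complex neighbourhood of $\cM\times\cU$ of fixed width. Then $Y\mapsto\mu_Y(a(\cdot,Y))$ is of class $C^2$, with bounded derivatives. In particular, this holds for $\bar\cT(Y):=\mu_Y(\cT_Y)$ and for $\bar\cC$, with values in $\cY^3$.
\end{lemma}

\begin{proof}
Fix $w_0\in B$ and start from the closed curve $w\equiv w_0$. By periodicity,
\[
b_n(Y):=\int_0^1a\big(F_Y^n(\alpha,w_0),Y\big)d\alpha=\int_0^{3^n}a(X_n,Y)\prod_{k<n}J_k^{-1}\,d\beta,
\]
where $(X_k)$ solves \eqref{bvp} with the given $w_0$ and with $\alpha_n=\beta$.

This boundary value problem and the recursion for the slopes are contractions, uniformly in $n$. So $X_k$, $v_k$ and $\log J_k$ are holomorphic in $Y$ on a ball of fixed radius about any real $Y_*$, where they differ from their values at $Y_*$ by at most $C\|Y-Y_*\|$. Thus $|b_n(Y)|\le C$ for $\|Y-Y_*\|\le c/n$, and Cauchy's estimates give $\|D^3b_n\|\le Cn^3$ at real points.

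By \eqref{mix}, $|b_{n+1}-b_n|\le Ce^{-c\sqrt n}$ at real points. Interpolation along lines bounds the first two derivatives of $b_{n+1}-b_n$ by $Cn^3e^{-c\sqrt n/3}$. Hence $b_n$ converges in $C^2$.
\end{proof}

\subsection{The coupled atmosphere--ocean model}\label{sec:coupled}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(X_n,Y_n)$ be the state of the coupled system at its $n$-th return to the hypersurface, and let $t_n$ be the corresponding ocean time.

\step{Step 1: One return of the coupled system.}
Let $X_*\in\cM$ and $Y_*$ be real, with $(S_*,\mathbf P_*)$ now denoting the components of $Y_*$. Suppose that these lie in $\cU$ and that $\|Y_*\|_{\cY^4}\le R$. Take data $(X,Y)$ in a small complex ball about $(X_*,Y_*)$, and integrate along rays in the complex $s$-plane near the positive axis. We have
\[
\partial_s(Y-Y_*)=\eps A(Y-Y_*)+\eps\big(AY_*+\mathcal B(Y_*)+\cC\big)+\eps\big(\mathcal B(Y)-\mathcal B(Y_*)\big).
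\]
The second term is $O(\eps)$ in $\cY^2$. The third is $O(\eps\|Y-Y_*\|)$ in $\cY^1$, and the semigroup regains one derivative at a cost $C(\eps|s|)^{-1/2}$. So, for bounded $s$, \eqref{fast} is a perturbation of size $O(\eps+\|Y-Y_*\|)$ of the atmosphere frozen at $Y_*$.

By (P) and transversality, for small $\eps$ the return time $\cT^\eps$ and the new state $(X^+,Y^+)$ are holomorphic in $(X,Y)$, and
\begin{align}
|X^+-F_{Y_*}(X)|+|\cT^\eps-\cT_{Y_*}(X)|&\le C(\eps+\|Y-Y_*\|),\label{ret1}\\
\big\|Y^+-Y_*-e^{\eps\cT^\eps A}(Y-Y_*)\big\|&\le C(\eps+\sqrt\eps\,\|Y-Y_*\|).\label{ret2}
\end{align}
In particular, $X^+\in\cM$ for the data $(X_*,Y_*)$.

As long as the returns continue, the fast state is bounded, so $\|\cC\|_{\cY^3}\le Cf$. The standard estimates for the two-dimensional Navier--Stokes and advection--diffusion equations then bound $Y$ in $\cY^4$ on bounded intervals of ocean time, uniformly in $\eps$. Hence $\|\partial_tY\|\le C$. More precisely,
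\[
\|\partial_tS\|_{H^2}\le C\big(\|\U^o\|_{H^2}+1/Pe^o\big)\|S\|_{H^4},\qquad|\partial_t\mathbf P|\le Cf .
\]
We choose $T>0$ so that these bounds keep $(S,\mathbf P)$ in $\cU$ until time $3T$. This holds for any prescribed $T$ if $f$, $1/Pe^o$ and $\|\U_0^o\|_{H^4}$ are small.

By induction on the returns, the coupled solution exists on $[0,3T]$ for small $\eps$, and $\|Y_{n+1}-Y_n\|\le C\eps$. The same bounds apply to \eqref{avg}, which has a unique solution on $[0,3T]$ by Lemma \ref{lem:resp}. We consider $n\le\tau_0/\eps$, where $\tau_0=2T/\inf\cT_Y$. The last of these returns occurs at a time in a fixed compact subinterval of $(T,3T)$.

\step{Step 2: Standard pairs for the coupled system.}
We add to Definition \ref{def:pair} a slow component $Y(\alpha)$, holomorphic on $I_r$, with
\begin{equation}\label{slowpair}
\|Y(\alpha)-Y(\alpha_0)\|\le K\eps\qquad\text{for }\alpha_0\in I,\ |\alpha-\alpha_0|<r .
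\end{equation}
By \eqref{ret1}, for any reference state $Y_*$, a return acts on the fast component as a step for $F_{Y_*}$ of size
\begin{equation}\label{size}
C\big(K\eps+\sup\nolimits_I\|Y(\alpha)-Y_*\|\big).
\end{equation}
So Lemma \ref{lem:inv} applies.

Condition \eqref{slowpair} is also preserved. Use \eqref{ret2} with $Y_*=Y(\alpha_0)$, and note that $\|e^{zA}\|\le1$ for $\operatorname{Re}z\ge0$. This gives $\|Y^+(\alpha)-Y^+(\alpha_0)\|\le(K+C)\eps$ on the disc of radius $r$, with $C$ independent of $K$ once $\eps$ is small. The new disc of radius $r$ comes from the old disc of radius $0.4r$. On the latter, the Schwarz lemma improves the bound to $0.4(K+C)\eps\le K\eps$. The $\cY^4$ bound was needed only at real points, where Step 1 provides it.

Let $\mathsf e$ be the coordinate vector $\partial_\alpha$ at the point $(0,0)$ of $\cM$. It is smooth and perturbs only $\phi$. Let $\mathcal O$ be a small ball about this point on which $\mathsf e$ lies in the cone $\|\dot w\|<\frac12|\dot\alpha|$.

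Any law with a density can be approximated in total variation by mixtures of uniform laws. So it suffices to treat $U$ uniform on a compact interval, with $X_0+U\mathsf e\in\mathcal O$. The initial law is then a regular pair for suitable $r$ and $K$. After a fixed number of returns it is a mixture of standard pairs, so we may assume that it is standard.

We cut the pairs after every return. This defines a filtration $(\cF_n)$ of finite partitions of the initial interval, and we write $\E_n=\E[\,\cdot\,|\cF_n]$. On an atom of $\cF_n$, the law of $(X_n,Y_n)$ is a standard pair, and
\begin{equation}\label{osc}
(X_k,Y_k)\text{ oscillates by at most }C2^{-(n-k)}\text{ for }k\le n .
\end{equation}

\step{Step 3: Loss of memory and tightness.}
Put $m=\lceil\log^3(1/\eps)\rceil$ and $\omega_\eps(i)=e^{-c\sqrt i}+\eps^{0.9}$. Let $a(X,Y)$ be bounded, Lipschitz and Hilbert-valued, and set
\[
a_k=a(X_k,Y_k)-\mu_{Y_k}\big(a(\cdot,Y_k)\big).
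\]
Then
\begin{equation}\label{key}
|\E_ja_k|\le C\omega_\eps(k-j)\qquad(j\le k).
\end{equation}
To see this, condition at time $k-i$, where $i=\min(k-j,m)$, and freeze $Y$ at one of its values $Y_*$ on the atom. By \eqref{size}, the next $i$ returns are steps of size $Cm\eps$. By \eqref{match3}, replacing them by $F_{Y_*}$ costs $Cm^2\eps$. Now apply \eqref{mix}, and \eqref{cont} with $n=m$.

For $k\ge j$ we decompose
\[
a_k=\E_{\max(k-m,j)}a_k+\sum_{-m<i\le m,\ k+i>j}(\E_{k+i}-\E_{k+i-1})a_k+O(2^{-m}).
\]
For fixed $i$, the terms of the sum are martingale differences in $k$. They are bounded by $C\omega_\eps(|i|)$, by \eqref{key} and \eqref{osc}, and $\sum_{|i|\le m}\omega_\eps(|i|)\le C$. Burkholder's inequality gives, for $j+n\le\tau_0/\eps$,
\begin{equation}\label{L4}
\Big\|\sum_{k=j}^{j+n-1}a_k\Big\|_{L^4}\le C\big(\sqrt n+n\eps^{0.9}\big)\le C\sqrt n .
\end{equation}

We apply this to $a=\Xi$, which is $\cY^3$-valued and centred for every $Y$. Let $W^\eps(\tau)$ be the piecewise linear process with
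\[
W^\eps(n\eps)=\sqrt\eps\sum_{k<n}\Xi(X_k,Y_k).
\]
By Kolmogorov's criterion and the compactness of the embedding $\cY^3\subset\cY^{5/2}$, the family $W^\eps$ is tight in $C([0,\tau_0];\cY^{5/2})$.

\step{Step 4: Averaging.}
Define
\[
M^\eps(t)=\eps^{-1/2}\int_0^t\big(\cC(X^\eps,Y^\eps)-\bar\cC(Y^\eps)\big)dt',\qquad
Z^\eps(t)=M^\eps(t)+\int_0^tAe^{(t-t')A}M^\eps(t')\,dt' .
\]
By Step 1, the integral over one return is $\eps\,\Xi(X_k,Y_k)+O(\eps^2)$ in $\cY^3$. Hence
\begin{equation}\label{MW}
M^\eps(t)=W^\eps(n\eps)+O(\sqrt\eps)\qquad\text{for }t_n\le t\le t_{n+1}.
\end{equation}
The map $M^\eps\mapsto Z^\eps$ is bounded and linear from continuous $\cY^{5/2}$-valued paths to continuous $\cY^2$-valued paths. With $\mathcal N=\mathcal B+\bar\cC$, we have the identity
\begin{equation}\label{mild}
Y^\eps(t)-\bar Y(t)=\sqrt\eps\,Z^\eps(t)+\int_0^te^{(t-t')A}\big(\mathcal N(Y^\eps)-\mathcal N(\bar Y)\big)dt' .
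\end{equation}
The map $\mathcal N:\cY^2\to\cY^1$ has two bounded derivatives on a convex set containing both solutions. Gronwall's inequality with the kernel $(t-t')^{-1/2}$ gives
\begin{equation}\label{lln}
\sup_t\|Y^\eps-\bar Y\|\le C\sqrt\eps\,\sup_t\|Z^\eps\| .
\end{equation}
This proves part a.

Applying \eqref{L4} to $a=\cT_Y$ shows that $t_n-\eps\sum_{k<n}\bar\cT(Y_k)\to0$, uniformly in $n$ and in probability. Therefore $t_{\lfloor\tau/\eps\rfloor}$ converges uniformly, in probability, to the solution of $t'(\tau)=\bar\cT(\bar Y(t(\tau)))$ with $t(0)=0$.

\step{Step 5: Identification of the noise.}
Fix $l\in\cY^2$, and write $a_k=\langle\Xi(X_k,Y_k),l\rangle$ and $R_i(Y)=\mu_Y(\Xi_l\cdot\Xi_l\circ F_Y^{|i|})$. Let $j=\lceil\tau/\eps\rceil$ and $j'=\lfloor\tau'/\eps\rfloor$, with $\tau<\tau'$. By \eqref{key},
\begin{equation}\label{mom1}
\sqrt\eps\,\Big|\E_j\sum_{k=j}^{j'}a_k\Big|\le C\eps^{0.4}.
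\end{equation}
For the second moment, we drop the first $m$ terms and replace $a_k$ by $\tilde a_k=a_k-\E_{k-m}a_k$. This changes $\sqrt\eps\sum a_k$ by $o(1)$, uniformly.

If $i>2m$, conditioning at time $k+i-m$ and using \eqref{osc} gives $|\E_j[\tilde a_k\tilde a_{k+i}]|\le C2^{-m}$. If $i\le2m$, conditioning halfway between $k$ and $k+i$ gives the bound $C\omega_\eps(i/2)$. So the lags $i>i_0$ contribute an amount that tends to zero when $\eps\to0$ and then $i_0\to\infty$. The same argument for the frozen map gives $|R_i|\le Ce^{-c\sqrt{|i|}}$.

For a fixed lag $i$, \eqref{ret1} shows that $a_ka_{k+i}$ is within $C_i\eps$ of the Lipschitz function $\Xi_l\cdot\Xi_l\circ F_Y^i$ evaluated at $(X_k,Y_k)$. We apply \eqref{key} to this function. Since $R_i$ is continuous by \eqref{cont}, Step 4 gives
\begin{equation}\label{mom2}
\eps\,\E_j\Big(\sum_{k=j}^{j'}a_k\Big)^2\longrightarrow\int_\tau^{\tau'}\sum_{i\in\Z}R_i\big(\bar Y(t(\tau''))\big)\,d\tau''\qquad\text{in }L^1 .
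\end{equation}

Let $W^0$ be a limit point in law of $W^\eps$. The bound \eqref{L4} provides uniform integrability. So, by \eqref{osc}, \eqref{mom1} and \eqref{mom2}, each $\langle W^0,l\rangle$ is a continuous martingale in the filtration of $W^0$, with the deterministic quadratic variation in \eqref{mom2}. By L\'evy's theorem, $W^0$ is Gaussian with independent increments, and this determines its law.

For the frozen map, the same calculation gives
\begin{equation}\label{var}
\lim_{n\to\infty}\frac1n\,\E_\ell\Big(\sum_{k<n}\Xi_l\circ F_Y^k\Big)^2=\bar\cT(Y)\langle\Sigma(Y)l,l\rangle .
\end{equation}
With \eqref{L4} and Fatou's lemma, this shows that $\Sigma(Y)$ is non-negative and has bounded trace. Finally, \eqref{MW} and the time change $dt=\bar\cT\,d\tau$ show that $M^\eps$ converges in law in $C([0,T];\cY^{5/2})$ to $\int_0^t\Sigma(\bar Y)^{1/2}dW$.

\step{Step 6: The Langevin equation.}
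Divide \eqref{mild} by $\sqrt\eps$ and expand $\mathcal N$ about $\bar Y$. By \eqref{lln}, the remainder is $O(\sqrt\eps\,\sup_t\|Z^\eps\|^2)$. So $\eps^{-1/2}(Y^\eps-\bar Y)$ differs, by a term that tends to zero in probability, from the solution of
\[
Y'(t)=Z^\eps(t)+\int_0^te^{(t-t')A}D\mathcal N(\bar Y)Y'\,dt' .
\]
This solution is a continuous linear function of $M^\eps$. Part b follows from Step 5.

\step{Step 7: The noise does not vanish.}
Fix $Y$ and consider the frozen map. By Lemma \ref{lem:two}, the $\U^o$-component of $\Xi$ is non-zero at one of the two fixed points, say $X_+$. Choose $l$, with only a $\U^o$-component, so that $\Xi_l(X_+)=1$. Put
\[
a_k=\Xi_l\circ F^k,\qquad\mathsf S_n=\sum_{k<n}a_k,\qquad\mathsf M_n=\sum_{k\ge0}\E_na_k .
\]
By \eqref{mix} and \eqref{osc}, $\mathsf M_n$ is a martingale and $|\mathsf M_n-\mathsf S_n|\le C$.

The interval of any standard pair contains a lift of the angle of $X_+$ at distance at least $\frac12$ from its ends. Match the pair, for $n_0$ steps, with the horizontal curve through $X_+$. By \eqref{match1}, the pair contains a point whose $k$-th iterate is within $C\lambda^k$ of $X_+$ for $k\le n_0$. At this point the sum of the next $n_0$ values of $\Xi_l$ is at least $n_0-C$.

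Fix $n_0$ large. Every atom of $\cF_n$ then contains an atom of $\cF_{n+n_0}$ on which $\mathsf M_{n+n_0}-\mathsf M_n\ge1$. Its conditional probability is at least $c\,4^{-n_0}$, because the expansion factors are less than $4$. By orthogonality of the increments, $\E\mathsf M_n^2$ grows at least linearly in $n$. So \eqref{var} gives $\langle\Sigma(Y)l,l\rangle>0$, which completes part c.
\end{proof}

\section{Summary conclusion and outlook}\label{sec:end}

\begin{enumerate}
\item On an open set of initial states, the unforced deterministic model \eqref{m1}--\eqref{m4} satisfies all three assertions of Hasselmann's paradigm. Its weather is chaotic, its mean ocean is driven by the expected wind, and its anomaly obeys a Langevin equation whose drift and covariance are determined by the attractor.

\item The result has clear limits. The sea surface temperature is designed for the purpose, the heat diffusivity $\kappa$ is very large, and the ball $\cU$ is small. The limit theorem covers of the order of $1/\eps$ weather cycles, but only while the sea surface temperature and the mean wind remain in $\cU$. We make no claim about realistic parameters, for which uniform hyperbolicity is not expected.

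\item The noise obtained here is additive. It remains open whether a fast atmosphere that is chaotic in this sense can generate the multiplicative Lie transport noise of \cite{CHK} within the same model. Large deviations from \eqref{avg}, which would describe transitions between climates, are another natural question.
\end{enumerate}

\appendix
\section{Two auxiliary lemmas}

\paragraph{Summary.}
We first construct the finite-dimensional flow that the atmosphere imitates. It is a variant of the alternately excited oscillators of Kuznetsov \cite{Ku}. We then show that the time-averaged vorticity detects the position of a front.

\subsection{A flow that triples an angle}

Write $\xi\in\R^6$ as $(\mathsf A,\mathsf B,\mathsf C)\in\mathbb C^3$, with $\xi_1=\operatorname{Re}\mathsf A$. Let $\mathcal D$ be the open set parametrized by $\alpha\in\R/\Z$ and $\varpi\in\R^5$, $|\varpi|<\frac1{10}$, through
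\[
\mathsf A=(1+\varpi_1)e^{2\pi i\alpha},\qquad\mathsf B=e^{2\pi i\alpha}+\varpi_2+i\varpi_3,\qquad\mathsf C=(1+\varpi_4)e^{2\pi i\varpi_5}.
\]

\begin{lemma}\label{lem:kuz}
There are smooth compactly supported vector fields $Q$, with $Q(0)=0$, whose trajectories from $\mathcal D$ cross the hypersurface $\{\varpi_5=0\}$ transversally at time $1-\varpi_5$, with return maps arbitrarily $C^1$-close to $(\alpha,\varpi)\mapsto(3\alpha,0)$. The points $(0,0)$ and $(\frac12,0)$ lie on periodic orbits along which $\xi_1\equiv1$ and $\xi_1\equiv-1$, respectively.
\end{lemma}

\begin{proof}
Write $\mathsf C=|\mathsf C|e^{2\pi i\beta}$. Let $\chi_1,\chi_2\ge0$ be smooth functions on $\R/\Z$ with integral one, supported in $(0.2,0.4)$ and $(0.6,0.8)$ respectively. Consider
\[
\beta'=1,\quad|\mathsf C|'=\Lambda(1-|\mathsf C|),\quad
\mathsf B'=\Lambda\chi_1(\beta)\Big(\frac{\mathsf A^3}{|\mathsf A|^3}-\mathsf B\Big),\quad
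\mathsf A'=\Lambda\chi_2(\beta)(\mathsf B-\mathsf A).
\]
We cut off the term $\mathsf A^3/|\mathsf A|^3$ near $\mathsf A=0$, and the whole field near $\mathsf C=0$ and near infinity. This does not affect the trajectories from $\mathcal D$ up to $\beta=1$. At that time
\[
\mathsf B^+=e^{6\pi i\alpha}+e^{-\Lambda}(\mathsf B-e^{6\pi i\alpha}),\qquad\mathsf A^+=\mathsf B^++e^{-\Lambda}(\mathsf A-\mathsf B^+),
\]
and $|\mathsf C^+|=1+\varpi_4e^{-\Lambda(1-\varpi_5)}$. Now take $\Lambda$ large. The two periodic orbits are given by $\mathsf A=\mathsf B=\pm1$ and $|\mathsf C|=1$.
\end{proof}

\subsection{Mean vorticity near a front}

\begin{lemma}\label{lem:harnack}
There is an absolute constant $\delta_0>0$ with the following property. Let $\zeta^\pm>0$ solve $\partial_s\zeta^\pm+\Div(\zeta^\pm\U^\pm)=\frac12\Delta\zeta^\pm$ for $|\x|<2$. Suppose that each pair $(\zeta^\pm,\U^\pm)$ is periodic in time, with any period, and that
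\[
|\U^\pm-\mathbf b^\pm|\le\delta_0,\qquad\mathbf b^\pm=\big(-\tanh(x_1\pm\tfrac12),\,0\big).
\]
Then the time averages of $\zeta^+$ and $\zeta^-$ do not coincide on the unit disc.
\end{lemma}

\begin{proof}
The parabolic Harnack inequality for bounded drifts \cite{AS} gives $\zeta^\pm(s,\x)\le C\zeta^\pm(s+1,\x')$ for $|\x|,|\x'|<1$. So a common time average, normalized to equal one at the origin, lies between $1/C$ and $C$.

Suppose that the lemma fails along a sequence $\delta_0\to0$. We average the equations in time and take a weak-$*$ limit. This produces a function $\bar\zeta\ge1/C$ with
\[
\Div(\bar\zeta\,\mathbf b^+)=\tfrac12\Delta\bar\zeta=\Div(\bar\zeta\,\mathbf b^-).
\]
Since $\tanh(x_1+\frac12)-\tanh(x_1-\frac12)=2\sinh1/(\cosh2x_1+\cosh1)$, the equality of the outer terms forces $\bar\zeta=u(x_2)(\cosh2x_1+\cosh1)$. The first equation then reads
\[
\tfrac12u''(x_2)(\cosh2x_1+\cosh1)+4u(x_2)\cosh2x_1=0 .
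\]
The functions $1$ and $\cosh2x_1$ are linearly independent, so $u=0$. This contradicts $\bar\zeta\ge1/C$.
\end{proof}

\end{document}
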